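\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumitem,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]
\setlist[enumerate]{leftmargin=*,label=\arabic*)}
\setlist[itemize]{leftmargin=*}
\newcommand{\ext}[1]{\llbracket #1\rrbracket}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathscr T}
\newcommand{\U}{\mathscr U}
\newcommand{\W}{\mathscr W}
\newcommand{\Z}{\mathscr Z}
\newcommand{\cont}{\mathfrak c}
\newcommand{\Df}{\Delta^{\mathsf f}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\dep}{dp}

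\title{Topology-Free Type Structures\\ with Epistemic Conditioning Events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent \citet{G24} obtains a universal type structure for agents who condition on events about the state of nature. We allow conditioning on events about beliefs as well. First, every consistent system of hypotheses about nature and beliefs, even a circular one, has a type structure that is terminal, belief-complete, non-redundant, and unique. Second, over every measurable space there is a canonical such structure in which \emph{every} nonempty event is a conditioning event. Every structure with this feature maps into it, and the map is unique once we fix the beliefs given the events that it misses. Third, this is optimal in every nontrivial case: the last proviso cannot be dropped, hierarchies of beliefs of length exactly $\omega_1$ are needed, and the type spaces can neither be countably generated nor have all singletons measurable.
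\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation \& Results}

A type structure describes what agents believe about a state of nature and about each other, and a universal one does so without excluding any belief in advance. In dynamic settings beliefs are conditional probability systems (CPSs), so the model has to say on which events the agents condition. \citet[Theorem~1]{G24} proves that, for finitely many agents, any measurable space $\Theta$, and any family of nonempty events of $\Theta$, there is a type structure that is terminal, belief-complete, non-redundant, and unique up to isomorphism.

One restriction remains in that theorem: the conditioning events are cylinders $C\times T_{-i}$ with $C\subseteq\Theta$. Ann can suppose that Bob has made a certain move, but she cannot suppose that he holds a certain belief. Suppositions of the second kind arise in hypothetical reasoning, and whenever a signal reveals something about another agent's beliefs.

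There are two obstacles to allowing them. The first is circularity. Conditioning events now depend on the belief functions, whose codomains depend on the conditioning events. Hence the space of possible beliefs is not a functor of the type spaces, and the coalgebraic proof does not apply. The second is size. If every nonempty event is a conditioning event, then every well-ordering of $\Theta\times T_{-i}$ defines a CPS, and Cantor's theorem suggests that there are more beliefs than types.

We overcome both, for an arbitrary set of agents.
\begin{itemize}
\item Theorem~\ref{th:general} gives all four conclusions of \citet[Theorem~1]{G24} for any system of hypotheses about nature and beliefs that has at least one model. The hypotheses may refer to each other and to themselves. The earlier theorem is the case in which they mention no beliefs.
\item Theorem~\ref{th:full} gives, for every ordinal $1\le\lambda\le\omega_1$, a canonical universal structure $\U^\lambda$ whose conditioning events are all the nonempty events about nature and beliefs of order less than $\lambda$. No consistency assumption is needed. In $\U^1$ these events are the cylinders. In $\U^{\omega_1}$ they are all the nonempty events, so that
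\[
U_i\cong\Df(\Theta\times U_{-i}),
\]
where $\Df$ denotes the space of CPSs that condition on every nonempty event.
\item Theorem~\ref{th:sharp} shows that Theorem~\ref{th:full} cannot be improved. A small structure says nothing about beliefs given hypotheses that are empty in it, and its morphism into $\U^\lambda$ is unique exactly when no conditioning event of $\U^\lambda$ is missed in this way. The length of the hierarchies in $\U^\lambda$ is the least possible. Moreover, a belief-complete structure that conditions on all nonempty events cannot consist of Hausdorff spaces with their Borel sets, even if $\Theta$ has two points.
\end{itemize}

\subsection{Related Literature}

Universal structures for CPSs with cylinders as conditioning events are due to \citet{BS99} and \citet{DV23} under topological assumptions, and to \citet{G17,G24} without them. \citet{DHS14} axiomatize type spaces in which types are conditional probabilities on the state space itself, so that conditions can describe beliefs. \citet{L13} builds universal structures for lexicographic beliefs, and \citet{BG25} study games with noisy signals about belief-dependent emotions. We know of no earlier universal structure for arbitrary epistemic hypotheses, and of no earlier belief-complete structure that conditions on all nonempty events.

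Several of our tools are borrowed. Lemma~\ref{lem:canonical} is the method of \citet{HS98}, who collect the descriptions of all types in all structures; see \citet{MV06} for its coalgebraic form. We apply it to an infinitary language, as do \citet{M06,M08,M12} and \citet{F24}, whose terminal spaces cover many kinds of belief, including conditional belief. Lemma~\ref{lem:extension} is a measurable version of the representation of a CPS by an ordered family of measures \citep{R56,vF76,S86}. Realizing all possible hypotheses in one structure is analogous to building an existentially closed model in model theory. Transfinite hierarchies are known to be needed for knowledge \citep{HS98b} and for finitely additive beliefs \citep{M06}. Our counting argument is in the spirit of \citet{B03}.

\subsection{Synopsis}

Section~\ref{sec:prelim} concerns CPSs and Section~\ref{sec:types} defines type structures. Section~\ref{sec:univ} states and proves the three theorems. Section~\ref{sec:disc} discusses the construction and Section~\ref{sec:appl} gives applications. The lemmata are proved in the appendices.

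\section{Mathematical Preliminaries}\label{sec:prelim}

We work in ZFC, and $\cont$ is the cardinality of the continuum. Measurable spaces are nonempty, their measurable sets are called \emph{events}, and products carry the product $\sigma$-algebra. The set $\Delta(X)$ of $\sigma$-additive probability measures on $X$ carries the $\sigma$-algebra generated by the functions $\mu\mapsto\mu(E)$. We write $\widehat f\mu$ for the image of $\mu$ under $f$, and $\delta_x$ for the Dirac measure at $x$.

\begin{definition}[Conditional Probability System]
Let $\C$ be a family of nonempty events of $X$. A \emph{CPS} on $(X,\C)$ is a family of measures $\nu(\cdot|C)\in\Delta(X)$, $C\in\C$, such that $\nu(C|C)=1$ and
\begin{equation}\label{eq:chain}
\nu(E\cap D|C)=\nu(E|D)\,\nu(D|C)
\end{equation}
for all events $E$ and all $D\subseteq C$ in $\C$. It is \emph{full} if $\C$ consists of all nonempty events.
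\end{definition}

This is the notion of \citet{R55} used by \citet{G24}. We write $\Delta^\C(X)$ for the set of CPSs, with the $\sigma$-algebra generated by the functions $\nu\mapsto\nu(E|C)$, and $\Df(X)$ in the full case. The first lemma lists three ways to produce CPSs.

\begin{lemma}\label{lem:cps}
Let $X$ and $X'$ be measurable spaces.
\begin{enumerate}
\item Every well-ordering of $X$ defines a full CPS by $\nu(\cdot|C):=\delta_{\min C}$.
\item Let $(\mu_\xi)_\xi$ be a well-ordered family in $\Delta(X)$ and let $\rho\in\Df(X)$. Put $\nu(E|C):=\mu_\xi(E\cap C)/\mu_\xi(C)$ for the first $\xi$ with $\mu_\xi(C)>0$, and $\nu(E|C):=\rho(E|C)$ if there is no such $\xi$. Then $\nu$ is a full CPS, denoted $\lex((\mu_\xi)_\xi;\rho)$.
\item Let $f:X\to X'$ be measurable, $\nu\in\Delta^\C(X)$, and $\rho\in\Df(X')$. Let $\C'$ be a family of nonempty events of $X'$ whose preimages lie in $\C\cup\{\emptyset\}$. Then
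\[
f[\nu;\rho](E|C):=\begin{cases}\nu(f^{-1}E\,|\,f^{-1}C)&\text{if }f^{-1}C\ne\emptyset,\\ \rho(E|C)&\text{otherwise,}\end{cases}
\]
defines a CPS on $(X',\C')$ that depends measurably on $\nu$.
\end{enumerate}
\end{lemma}

The second lemma lets us replace a CPS by a full one, measurably, while keeping countably many of its conditional measures.

\begin{lemma}[Measurable Extension]\label{lem:extension}
Let $\D\subseteq\C$ be countable, and suppose that the union of every nonempty subfamily of $\D$ belongs to $\C$. There is a measurable $e:\Delta^\C(X)\to\Df(X)$ with $e(\nu)(\cdot|D)=\nu(\cdot|D)$ for all $\nu$ and all $D\in\D$.
\end{lemma}

\section{Type Structures}\label{sec:types}

Fix a nonempty set $I$ of agents, of any cardinality, and a measurable space $(\Theta,\Sigma_\Theta)$. Given measurable spaces $(T_i)_{i\in I}$, put $T_{-i}:=\prod_{j\ne i}T_j$ and $X_i:=\Theta\times T_{-i}$. We identify $A\in\Sigma_\Theta$ with $A\times T_{-i}$. A profile $f$ of functions $f_j:T_j\to T_j'$ induces $f_{\pm i}:=(\id_\Theta,f_{-i}):X_i\to X_i'$.

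\subsection{Basic Definition}

\begin{definition}[Type Structure]
A \emph{type structure} is a tuple $\T=\langle(T_i,\C_i,\beta_i)_{i\in I}\rangle$, where $T_i$ is a measurable space, $\C_i$ is a family of nonempty events of $X_i$, called \emph{conditioning events}, and $\beta_i:T_i\to\Delta^{\C_i}(X_i)$ is measurable. It is \emph{full} if each $\C_i$ consists of all nonempty events of $X_i$.
\end{definition}

\subsection{Relation Between Type Structures}

\begin{definition}[Type Morphism]
A \emph{type morphism} $f:\T\to\T'$ is a profile of measurable functions $f_i:T_i\to T_i'$ such that, whenever $C\in\C_i'$ and $f_{\pm i}^{-1}C\neq\emptyset$, we have $f_{\pm i}^{-1}C\in\C_i$ and
\begin{equation}\label{eq:morphism}
\beta_i'(f_i(t))(E|C)=\beta_i(t)\big(f_{\pm i}^{-1}E\,\big|\,f_{\pm i}^{-1}C\big)
\end{equation}
for all $t\in T_i$ and all events $E$ of $X_i'$.
\end{definition}

Type morphisms compose, and an invertible one is a \emph{type isomorphism}. We say that $f$ \emph{misses} $C\in\C_i'$ if $f_{\pm i}^{-1}C=\emptyset$, and that $f$ is \emph{dense} if it misses no conditioning event. Cylinders over $\Theta$ are never missed, so for the structures of \citet{G24} we recover the type morphisms defined there.

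If $C$ is missed, $\T$ contains no information about beliefs given $C$. A \emph{default} for $\T'$ is a profile $\rho$ of full CPSs $\rho_i\in\Df(X_i')$. We say that $f$ \emph{follows} $\rho$ if $\beta_i'(f_i(t))(\cdot|C)=\rho_i(\cdot|C)$ for all $i$, all $t\in T_i$, and all missed $C\in\C_i'$.

\subsection{Infinite Hierarchies of Beliefs}

We describe hierarchies through the $\sigma$-algebras that they generate. Let $\Hh_i^0:=\{\emptyset,T_i\}$, and let $\Hh_i^{n+1}$ be generated by the functions $t\mapsto\beta_i(t)(E|C)$ with $C\in\C_i$ and $E\in\Sigma_\Theta\otimes\Hh^n_{-i}$. These $\sigma$-algebras increase with $n$. Put $\Hh_i:=\sigma(\bigcup_n\Hh_i^n)$. For cylinders, this is the $\sigma$-algebra generated by the usual hierarchy function.

This definition takes the conditioning events as given. When they are about beliefs, it is natural to count their order too.

\begin{definition}[Order of an Event]\label{def:order}
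Define $\sigma$-algebras $\F_i^\alpha$ on $T_i$ and $\E_i^\alpha:=\Sigma_\Theta\otimes\F_{-i}^\alpha$ on $X_i$ by recursion on the ordinal $\alpha$: $\F_i^\alpha$ is generated by the functions
\[
t\mapsto\beta_i(t)(E|C),\qquad \gamma<\alpha,\quad E\in\E_i^\gamma,\quad C\in\E_i^\gamma\cap\C_i .
\]
The \emph{order} of an event of $X_i$ is the least $\alpha$, if any, such that it belongs to $\E_i^\alpha$. A type structure is \emph{$\lambda$-full} if every nonempty event of order less than $\lambda$ is a conditioning event.
\end{definition}

Events of order $0$ concern nature, events of order $1$ concern nature and first-order beliefs, and so on. Both sequences increase with $\alpha$. At a limit ordinal $\alpha$, the algebra $\bigcup_{\gamma<\alpha}\E_i^\gamma$ generates $\E_i^\alpha$. A full structure is $\lambda$-full for every $\lambda$.

\subsection{Systems of Hypotheses}

To speak of the same hypothesis in different structures, we give it a label and a meaning. Let $K=(K_i)_{i\in I}$ be arbitrary sets of labels. The \emph{$i$-expressions} are generated, simultaneously for all $i\in I$, by the following rules:
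\begin{itemize}
\item every $A\in\Sigma_\Theta$ is an $i$-expression;
\item negations and countable disjunctions of $i$-expressions are $i$-expressions;
\item if $j\ne i$, $c\in K_j$, $p\in[0,1]$, and $\varphi$ is a $j$-expression, then $b^p_{j,c}\varphi$ is an $i$-expression.
\end{itemize}
They form a set, because the generation ends after $\omega_1$ steps.

A \emph{frame} consists of measurable spaces $T_i$ and measurable functions $\beta_{i,c}:T_i\to\Delta(X_i)$ for $i\in I$ and $c\in K_i$. In a frame, each $i$-expression $\varphi$ has as its \emph{extension} an event $\ext\varphi\subseteq X_i$. We put $\ext A:=A\times T_{-i}$, read negation and disjunction as complement and union, and put
\[
\ext{b^p_{j,c}\varphi}:=\{(\theta,t_{-i}) : \beta_{j,c}(t_j)(\ext\varphi)\ge p\}.
\]
A \emph{frame morphism} is a profile of measurable functions $f_i:T_i\to T_i'$ with $\beta'_{i,c}\circ f_i=\widehat{f_{\pm i}}\circ\beta_{i,c}$ for all $i$ and $c$. By induction on $\varphi$, it satisfies
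\begin{equation}\label{eq:pullback}
f_{\pm i}^{-1}\ext\varphi'=\ext\varphi .
\end{equation}

\begin{definition}[System of Hypotheses]
A \emph{system of hypotheses} $\K$ consists of label sets $K_i$ and, for every $c\in K_i$, an arbitrary $i$-expression $m_i(c)$. In a frame, write $\ext c:=\ext{m_i(c)}$. A family $(\mu_c)_{c\in K_i}$ in $\Delta(X_i)$ is \emph{admissible} if $\mu_c(\ext c)=1$ for all $c$ and
\begin{equation}\label{eq:admissible}
\mu_c(E\cap\ext d)=\mu_d(E)\,\mu_c(\ext d)\quad\text{for all events }E
\end{equation}
whenever $\ext d\subseteq\ext c$. A \emph{$\K$-structure} is a frame in which $(\beta_{i,c}(t))_{c\in K_i}$ is admissible for all $i$ and $t\in T_i$. The system is \emph{consistent} if a $\K$-structure exists.
\end{definition}

Admissibility forces $\ext c\neq\emptyset$, and $\mu_c=\mu_d$ whenever $\ext c=\ext d$. Hence, in a $\K$-structure, admissible families are the same as CPSs on $\C_i:=\{\ext c:c\in K_i\}$, and $\beta_i(t)(\cdot|\ext c):=\beta_{i,c}(t)$ defines a type structure. Observe that $m_i(c)$ may mention any labels, including $c$ itself.

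\subsection{Large Type Structures}

\begin{definition}
A type structure is \emph{belief-complete} if each $\beta_i$ is onto $\Delta^{\C_i}(X_i)$. It is \emph{non-redundant} if each $\Hh_i$ separates the points of $T_i$, and \emph{strongly non-redundant} if each $\F_i^{\omega_1}$ does. An object of a category is \emph{terminal} if every object has exactly one morphism into it.
\end{definition}

\section{Universality}\label{sec:univ}

Our first theorem covers arbitrary hypotheses. Its only assumption, consistency, is clearly necessary.

\begin{theorem}\label{th:general}
For every consistent system of hypotheses $\K$ there is a $\K$-structure $\T^*$, the \emph{universal $\K$-structure}, with the following properties.
\begin{enumerate}
\item \emph{Terminality:} every $\K$-structure has exactly one frame morphism into $\T^*$.
\item \emph{Uniqueness:} property (1) determines $\T^*$ up to a unique frame isomorphism.
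\item \emph{Belief-Completeness:} each $\beta_i^*:T_i^*\to\Delta^{\C_i^*}(\Theta\times T^*_{-i})$ is a measurable isomorphism.
\item \emph{Non-Redundancy:} $\T^*$ is non-redundant.
\item \emph{Regularity:} if $\Theta$ is standard Borel and $I$ and all $K_i$ are countable, then each $T_i^*$ is standard Borel.
\end{enumerate}
\end{theorem}

To recover \citet[Theorem~1]{G24}, let each $K_i$ be the given family of nonempty events of $\Theta$ and let $m_i(C):=C$. Lemma~\ref{lem:cps}(1), with one type per agent, shows that this system is consistent.

The second theorem lets the agents condition on everything up to a given order, or on everything outright. Let $\lambda^*$ denote the least limit ordinal that is at least $\lambda$.

\begin{theorem}\label{th:full}
For every ordinal $1\le\lambda\le\omega_1$ there is a consistent system of hypotheses whose universal structure $\U^\lambda$, with type spaces $U_i$, has the following properties.
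\begin{enumerate}
\item \emph{Conditioning:} its conditioning events are exactly the nonempty events of order less than $\lambda$. The structure $\U^{\omega_1}$ is full.
\item \emph{Terminality:} for every $\lambda$-full type structure $\T$ and every default $\rho$ for $\U^\lambda$, exactly one type morphism $\T\to\U^\lambda$ follows $\rho$. If some type morphism $\T\to\U^\lambda$ is dense, then there is no other.
\item \emph{Uniqueness:} up to a unique type isomorphism, $\U^\lambda$ is the only $\lambda$-full structure that receives a type morphism from every $\lambda$-full structure and has no type morphism to itself except the identity.
\item \emph{Belief-Completeness:} its belief functions are measurable isomorphisms. In particular, $U_i\cong\Df(\Theta\times U_{-i})$ when $\lambda=\omega_1$.
\item \emph{Non-Redundancy:} $\F_i^{\lambda^*}$ is the whole $\sigma$-algebra of $U_i$ and separates its points. Moreover, every type morphism from a strongly non-redundant structure into $\U^{\omega_1}$ is injective.
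\end{enumerate}
\end{theorem}

One would like to remove the default from (2), to stop the hierarchies at $\omega$, and to have well-behaved type spaces. The third theorem says that, for full structures, all three are impossible.

\begin{theorem}\label{th:sharp}
Suppose that $|I|\ge2$ and $\Sigma_\Theta\ne\{\emptyset,\Theta\}$, and let $1\le\lambda\le\omega_1$.
\begin{enumerate}
\item \emph{Morphisms:} a type morphism from a $\lambda$-full structure into $\U^\lambda$ is the only one if and only if it is dense. The category of $\lambda$-full structures and type morphisms has a terminal object if and only if $\lambda=1$. The category of full structures has none.
\item \emph{Hierarchies:} in every belief-complete $\lambda$-full structure, for every $\alpha<\lambda^*$, every agent $i$ has two types that are separated by $\F_i^{\alpha+1}$ but not by $\F_i^\alpha$.
\item \emph{Size:} if $\lambda\ge2$, every type space of a belief-complete $\lambda$-full structure has at least $2^\cont$ points and is not countably generated. If also $|I|,|\Sigma_\Theta|\le\cont$, then $|U_i|=2^\cont$. Every type space of a belief-complete full structure has a non-measurable singleton.
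\end{enumerate}
\end{theorem}

The strategy is as follows. In Section~\ref{sub:canonical} we prove Theorem~\ref{th:general} by working with frames, where no circularity arises. In Section~\ref{sub:possible} we single out the hypotheses that are \emph{possible}. They can all be realized in one structure, and conditioning on them creates no further ones. This gives Theorem~\ref{th:full} in Section~\ref{sub:full}. Section~\ref{sub:sharp} proves Theorem~\ref{th:sharp}.

\subsection{The Canonical Construction}\label{sub:canonical}

\begin{lemma}[Canonical Frame]\label{lem:canonical}
For every nonempty class $\mathfrak F$ of frames with the same labels there is a frame $\Z$, with spaces $Z_i$ and functions $\zeta_{i,c}$, such that:
\begin{enumerate}
\item every member of $\mathfrak F$ has a frame morphism into $\Z$, every type of $\Z$ lies in the range of one of these, and no frame has two distinct frame morphisms into $\Z$;
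\item every event of $\Theta\times Z_{-i}$ is the extension of an $i$-expression;
\item the functions $z\mapsto\zeta_{i,c}(z)(E)$ generate the $\sigma$-algebra of $Z_i$ and separate its points;
\item if $(\mathcal A_i)_{i\in I}$ are sub-$\sigma$-algebras such that $z\mapsto\zeta_{i,c}(z)(E)$ is $\mathcal A_i$-measurable for all $i$, all $c$, and all $E$ in an algebra generating $\Sigma_\Theta\otimes\mathcal A_{-i}$, then each $\mathcal A_i$ is the whole $\sigma$-algebra of $Z_i$.
\end{enumerate}
\end{lemma}

Which instances of \eqref{eq:admissible} are required depends on the frame. What makes the construction work is that a frame morphism never creates a new one.

\begin{lemma}\label{lem:admissible}
If $f$ is a frame morphism and $(\mu_c)_{c\in K_i}$ is admissible in its domain, then $(\widehat{f_{\pm i}}\mu_c)_{c\in K_i}$ is admissible in its codomain.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:general}]
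Apply Lemma~\ref{lem:canonical} to the class of all $\K$-structures. By Lemmata~\ref{lem:canonical}(1) and~\ref{lem:admissible}, $\T^*:=\Z$ is a $\K$-structure.

\emph{Terminality and Uniqueness.} Terminality is Lemma~\ref{lem:canonical}(1), and terminal objects are unique up to a unique isomorphism.

\emph{Belief-Completeness.} Let $(\mu_c)_{c\in K_i}$ be admissible in $\Z$. Add a new point $*$ to $Z_i$ as a measurable singleton, leave the other spaces unchanged, and let $\iota$ be the profile of inclusions. Give each old type $z\in Z_j$ the beliefs $\widehat{\iota_{\pm j}}\zeta_{j,c}(z)$, and give $*$ the beliefs $\widehat{\iota_{\pm i}}\mu_c$. This defines a frame $\Z^+$ for which $\iota$ is a frame morphism. By Lemma~\ref{lem:admissible}, $\Z^+$ is a $\K$-structure. By terminality there is a frame morphism $h:\Z^+\to\Z$, and $h\circ\iota=\id$. Hence
\[
\zeta_{i,c}(h_i(*))=\widehat{h_{\pm i}}\,\widehat{\iota_{\pm i}}\,\mu_c=\mu_c\qquad\text{for all }c\in K_i .
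\]
So $\beta_i^*$ is onto. By Lemma~\ref{lem:canonical}(3) it is injective and generates the $\sigma$-algebra of $Z_i$. Thus it is a measurable isomorphism.

\emph{Non-Redundancy.} Apply Lemma~\ref{lem:canonical}(4) to $\mathcal A_i:=\Hh_i$ and the algebra $\bigcup_n(\Sigma_\Theta\otimes\Hh^n_{-i})$, and then use Lemma~\ref{lem:canonical}(3).

\emph{Regularity.} This part is not needed for the other theorems and is proved in Appendix~\ref{app:proofs}.
\end{proof}

\subsection{Possible Hypotheses}\label{sub:possible}

We now let a hypothesis serve as its own label. The \emph{$i$-formulas} are generated like the $i$-expressions, with the last rule replaced by the following: if $j\ne i$, $p\in[0,1]$, and $\varphi,\psi$ are $j$-formulas, then $b_j^p(\varphi|\psi)$ is an $i$-formula. Formulas again form a set.

We call $\psi$ a \emph{$j$-premise} of $\chi$ if some $b^p_j(\varphi|\psi)$ occurs in $\chi$, possibly inside another premise. A formula has countably many premises. Its \emph{depth} is the countable ordinal given by
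\[
\dep A=0,\quad\dep\neg\varphi=\dep\varphi,\quad\dep\bigvee_n\varphi_n=\sup_n\dep\varphi_n,\quad\dep b^p_j(\varphi|\psi)=\max\{\dep\varphi,\dep\psi\}+1 .
\]

In a type structure, a formula may or may not be \emph{defined}. Each $A\in\Sigma_\Theta$ is defined. A negation or disjunction is defined if all its components are, and then has the usual extension. The formula $b_j^p(\varphi|\psi)$ is defined if $\varphi$ and $\psi$ are defined and $\ext\psi\in\C_j$, and then
\[
\ext{b_j^p(\varphi|\psi)}:=\{(\theta,t_{-i}):\beta_j(t_j)(\ext\varphi\,|\,\ext\psi)\ge p\}.
\]
By induction, the extension of a defined formula $\chi$ has order at most $\dep\chi$.

\begin{definition}[Possible Formula]
A formula is \emph{possible} if it is defined and has a nonempty extension in some full type structure.
\end{definition}

Premises of a possible formula are possible and have smaller depth. The next two lemmata allow us to realize all possible formulas together.

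\begin{lemma}[Preservation]\label{lem:preservation}
Let $f:\T\to\T'$ be a type morphism, with $\T'$ $\lambda$-full. If an $i$-formula $\chi$ is defined in $\T$ and its premises have depth less than $\lambda$, then $\chi$ is defined in $\T'$ and $f_{\pm i}^{-1}\ext\chi'=\ext\chi$.
\end{lemma}

\begin{lemma}[Sums]\label{lem:sum}
Let $(\T^k)_k$ be a nonempty set-indexed family of type structures. Let $W_i:=\bigsqcup_kT_i^k$ be the disjoint union of measurable spaces, and let $\rho_i\in\Df(\Theta\times W_{-i})$ for each $i$. There is a type structure $\W$ on these spaces such that each inclusion $\T^k\to\W$ is a type morphism following $\rho$. If all $\T^k$ are full, or all are $\lambda$-full, then so is $\W$.
\end{lemma}

Choose a full witness for each possible formula, and let $\mathscr R$ be a sum of these witnesses. By the two lemmata,
\begin{equation}\label{eq:R}
\mathscr R\text{ is full, and every possible formula is defined and nonempty in }\mathscr R.
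\end{equation}

The next lemma goes in the opposite direction. It recognizes a formula as possible from a structure that need not be full.

\begin{lemma}\label{lem:key}
Let $\chi$ be defined and nonempty in a type structure. Suppose that, for each $j$, the union of every nonempty family of extensions of $j$-premises of $\chi$ belongs to $\C_j$. Then $\chi$ is possible.
\end{lemma}

It remains to connect formulas with systems of hypotheses. Let each $K_i$ be a set of $i$-formulas, and suppose that every $j$-premise of a member of $K_i$ belongs to $K_j$. Reading $b^p_{j,\psi}\varphi$ as $b^p_j(\varphi|\psi)$ identifies the expressions over these labels with the formulas all of whose $j$-premises lie in $K_j$, for every $j$. In particular each label is an expression, and $m_i(\psi):=\psi$ defines a system $\K$. We call such a system \emph{grounded}. A type structure \emph{supports} $\K$ if every $\psi\in K_i$ is defined in it and $\ext\psi\in\C_i$.

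\begin{lemma}\label{lem:grounded}
Let $\K$ be grounded.
\begin{enumerate}
\item In a $\K$-structure, every expression is defined as a formula, and its two extensions agree.
\item If a type structure supports $\K$, then $\K$ is consistent, and the structure has a dense type morphism into the universal $\K$-structure.
\end{enumerate}
\end{lemma}

\subsection{Conditioning on Every Event}\label{sub:full}

\begin{proof}[Proof of Theorem~\ref{th:full}]
Let $K_i^\lambda$ be the set of possible $i$-formulas of depth less than $\lambda$. These sets form a grounded system $\K^\lambda$. By \eqref{eq:R}, $\mathscr R$ supports it, so it is consistent. Let $\U=\U^\lambda$ be its universal structure, with belief functions $\zeta_i$. Point~(4) is then Theorem~\ref{th:general}(3), together with point~(1). Below, expressions are those of $\K^\lambda$, and we use Lemma~\ref{lem:grounded}(1) freely.

\smallskip
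\emph{Conditioning.} We first claim that
\begin{equation}\label{eq:closed}
\text{an $i$-expression $\chi$ with $\dep\chi<\lambda$ that is nonempty in $\U$ belongs to $K_i^\lambda$.}
\end{equation}
Indeed, the $j$-premises of $\chi$ are possible. By \eqref{eq:R}, so is the disjunction of any nonempty family of them. This disjunction has depth at most $\dep\chi$, so it belongs to $K_j^\lambda$ and its extension is a conditioning event of $\U$. Lemma~\ref{lem:key} now shows that $\chi$ is possible.

Next we show, by induction on $\alpha<\lambda$, that each member of $\E_i^\alpha$ is the extension of an $i$-expression of depth at most $\alpha$. Such extensions form a $\sigma$-algebra containing $\Sigma_\Theta$. So it suffices to treat a set
\[
\{(\theta,u_{-i}):\zeta_j(u_j)(E|C)\ge p\},
\]
where $j\neq i$, $\gamma<\alpha$, $E,C\in\E_j^\gamma$, and $C$ is a conditioning event. By the inductive hypothesis, $E=\ext\varphi$ and $C=\ext\psi$ for expressions of depth at most $\gamma$. By \eqref{eq:closed}, $\psi\in K_j^\lambda$. Thus $b_j^p(\varphi|\psi)$ is an expression of depth at most $\alpha$ with the required extension.

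Using \eqref{eq:closed} once more, every nonempty event of order less than $\lambda$ is a conditioning event. The converse holds because order is bounded by depth. If $\lambda=\omega_1$, Lemma~\ref{lem:canonical}(2) shows that every event has countable order, so $\U$ is full.

\smallskip
\emph{Terminality: at most one morphism.} Let $f,g:\T\to\U$ be type morphisms such that
\begin{equation}\label{eq:agree}
\zeta_j(f_j(t))(\cdot|C)=\zeta_j(g_j(t))(\cdot|C)\quad\text{whenever both $f$ and $g$ miss $C$}.
\end{equation}
We show by induction on the formula $\chi$ that, if $\chi$ is an expression, then $\ext\chi$ has the same preimage under $f$ and $g$. Only the case $\chi=b_j^p(\varphi|\psi)$ needs an argument. The claim holds for $\varphi$ and $\psi$, and so
\begin{equation}\label{eq:same}
\zeta_j(f_j(t))(\ext\varphi\,|\,\ext\psi)=\zeta_j(g_j(t))(\ext\varphi\,|\,\ext\psi)\qquad\text{for all }t\in T_j .
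\end{equation}
This follows from \eqref{eq:morphism} if the common preimage of $\ext\psi$ is nonempty, and from \eqref{eq:agree} otherwise. The induction is complete. Hence \eqref{eq:same} holds for all $j$, all $j$-expressions $\varphi$, and all $\psi\in K_j^\lambda$. By Lemma~\ref{lem:canonical}(2)--(3), $f=g$.

Condition \eqref{eq:agree} holds if $f$ and $g$ follow the same default, and also if $f$ is dense. In particular, the identity is the only type morphism $\U\to\U$.

\smallskip
\emph{Terminality: existence.} Let $\T$ be $\lambda$-full and let $\rho$ be a default for $\U$. Let $\iota$ and $\kappa$ be the inclusions of $\T$ and $\U$ in their disjoint union, and put $\rho_i':=\kappa_{\pm i}[\rho_i;\rho_i'']$, where $\rho_i''$ is any full CPS. Let $\W$ be the sum given by Lemma~\ref{lem:sum} for $\rho'$. It is $\lambda$-full.

By Lemma~\ref{lem:preservation} applied to $\kappa$, each $\psi\in K_i^\lambda$ is defined and nonempty in $\W$. Its extension has order less than $\lambda$, so $\W$ supports $\K^\lambda$. Lemma~\ref{lem:grounded}(2) gives a dense type morphism $h:\W\to\U$, and $h\circ\kappa=\id$ by the previous step.

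Put $f:=h\circ\iota$. If $f$ misses $C$, then $\iota$ misses the conditioning event $h_{\pm i}^{-1}C$, whose preimage under $\kappa_{\pm i}$ is $C$. Therefore
\[
\zeta_i(f_i(t))(E|C)=\rho_i'\big(h_{\pm i}^{-1}E\,\big|\,h_{\pm i}^{-1}C\big)=\rho_i(E|C),
\]
so $f$ follows $\rho$.

\smallskip
\emph{Uniqueness.} We have shown that $\U$ has both properties in (3). Two structures with these properties have type morphisms in both directions, and the composites of any such pair are the identities. So these morphisms are unique and mutually inverse.

\smallskip
\emph{Non-Redundancy.} All conditioning events of $\U$ have order less than $\lambda^*$. So Lemma~\ref{lem:canonical}(4) applies to $\mathcal A_i:=\F_i^{\lambda^*}$ and the algebra $\bigcup_{\gamma<\lambda^*}\E_i^\gamma$. With Lemma~\ref{lem:canonical}(3), this proves the first assertion.

Finally, let $f:\T\to\U^{\omega_1}$ be a type morphism. We show by induction on $\alpha$ that $\F_i^\alpha\subseteq\sigma(f_i)$ in $\T$, for all $i$. Let $\beta_i(\cdot)(E|C)$ be a generator of $\F_i^\alpha$. By the inductive hypothesis, $E=f_{\pm i}^{-1}E'$ and $C=f_{\pm i}^{-1}C'$ for some events $E',C'$. As $C'$ is nonempty, it is a conditioning event, and the generator equals $\zeta_i(f_i(\cdot))(E'|C')$. So $f_i$ is injective whenever $\F_i^{\omega_1}$ separates points.
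\end{proof}

\subsection{Establishing Optimality}\label{sub:sharp}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Fix $A\in\Sigma_\Theta$ with $\theta_1\in A$ and $\theta_0\notin A$. Throughout, $i$ and $j$ are arbitrary distinct agents.

\smallskip
\emph{Morphisms.} A dense morphism is the only one, by Theorem~\ref{th:full}(2). Conversely, suppose that $f:\T\to\U^\lambda$ is the only type morphism. By Theorem~\ref{th:full}(2), it follows every default. Suppose that it misses a conditioning event $C$ of agent $i$. Choose $(\theta,u)\in C$, and put $N:=\Theta\times\{v:(\theta,v)\in C\}$. The order of $N$ is at most that of $C$, so $N$ is a conditioning event, and $f$ misses it. Well-orderings that begin with $(\theta_k,u)$, for $k=0,1$, give two defaults with $\rho_i(A|N)=k$. The morphism $f$ cannot follow both.

If $\lambda=1$, the conditioning events of $\U^\lambda$ are cylinders. Every morphism into it is then dense, so it is terminal. Let $\lambda\ge2$. By Theorem~\ref{th:full}(3), a terminal object would be isomorphic to $\U^\lambda$. The same argument applies to $\U^{\omega_1}$ among full structures. Now, for $k=0,1$, the set
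\[
\{(\theta,u_{-i}):\zeta_j(u_j)(A|X_j)=k\}
\]
is nonempty by belief-completeness and has order at most $1$, so it is a conditioning event. A morphism from a full structure with one type per agent misses one of these two sets. Hence it is not unique, and $\U^\lambda$ is not terminal.

\smallskip
\emph{Hierarchies.} Call two types of an agent an \emph{$\alpha$-pair} if they are separated by $\F^{\alpha+1}$ but not by $\F^\alpha$. By a \emph{type for} a full CPS $\nu$ we mean a type whose belief is the restriction of $\nu$ to the conditioning events. It exists by belief-completeness. Fix a full CPS $\rho_i$ on each $X_i$. Since $X_i\in\C_i$, Definition~\ref{def:order} gives two facts.
\begin{itemize}
\item[(a)] An $\alpha$-pair of $j$ yields, after fixing the other coordinates, points $x,y\in X_i$ such that $\delta_x$ and $\delta_y$ agree on $\E_i^\alpha$ but not on $\E_i^{\alpha+1}$.
\item[(b)] If $\mu,\mu'\in\Delta(X_i)$ agree on $\E_i^\alpha$ but not on $\E_i^{\alpha+1}$, then types for $\lex(\mu;\rho_i)$ and $\lex(\mu';\rho_i)$ form an $(\alpha+1)$-pair.
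\end{itemize}
We show by induction on $\alpha<\lambda^*$ that every agent has an $\alpha$-pair. Types with $\beta_i(t)(A|X_i)$ equal to $0$ and to $1$ form a $0$-pair. Facts (a) and (b) give the successor step.

Let $\alpha<\lambda^*$ be a limit ordinal. Then $\alpha<\lambda$. Choose an increasing sequence $\alpha_n\uparrow\alpha$. By (a), with the agents exchanged, there are $x_n,y_n\in X_j$ whose Dirac measures agree on $\E_j^{\alpha_n}$ but not on $\E_j^{\alpha_n+1}$. Put
\[
\mu:=\sum_{n\ge0}2^{-n-1}\delta_{x_n},\qquad\mu_n:=\mu+2^{-n-1}(\delta_{y_n}-\delta_{x_n}).
\]
By (b), there are types $u,u_0,u_1,\dots$ of $j$ such that
\begin{equation}\label{eq:approx}
(u,u_n)\text{ is an }(\alpha_n+1)\text{-pair for every }n .
\end{equation}
A countable intersection gives a set $F\in\F_j^\alpha$ that contains $u$ and no $u_n$. Let $G\subseteq X_i$ be the cylinder over $F$. It is a conditioning event, because $\alpha<\lambda$.

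Fix types for the agents other than $i$ and $j$. For $k=0,1$, let $z^k$ and $z_n^k$ be the points of $X_i$ whose remaining coordinates are $(\theta_k,u)$ and $(\theta_k,u_n)$. Let $\pi$ be a mixture of all the $\delta_{z_n^k}$ with positive weights, and put
\[
\nu_k:=\lex(\pi,\delta_{z^k};\rho_i).
\]
Let $C\in\E_i^\gamma$ be nonempty, with $\gamma<\alpha$. If $\pi(C)>0$, then $\nu_0(\cdot|C)=\nu_1(\cdot|C)$. If $\pi(C)=0$, then $C$ contains no $z_n^k$. By \eqref{eq:approx} with $\alpha_n\ge\gamma$, it contains neither $z^0$ nor $z^1$, so both CPSs give $\rho_i(\cdot|C)$. On the other hand, $\pi(G)=0$ and $z^k\in G$, so $\nu_k(A|G)=k$. Thus types for $\nu_0$ and $\nu_1$ form an $\alpha$-pair.

\smallskip
\emph{Size.} Let $(F_s)_{s\in S}$ be disjoint nonempty events of $T_j$ whose cylinders $G_s\subseteq X_i$ are conditioning events. Given $a\in\{0,1\}^S$, choose $x_s\in G_s$ with state of nature $\theta_{a(s)}$, and well-order $X_i$ so that these points come first. The resulting CPS satisfies $\nu(A|G_s)=a(s)$ for all $s$. By belief-completeness,
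\begin{equation}\label{eq:count}
T_i\text{ contains }2^{|S|}\text{ types that are pairwise separated by events.}
\end{equation}
If $\lambda\ge2$, we may take $S:=[0,1]$ and $F_s:=\{t:\beta_j(t)(A|X_j)=s\}$, which is nonempty by belief-completeness. This gives $2^\cont$ pairwise separated types, whereas a countably generated $\sigma$-algebra separates at most $\cont$ points. If $|I|,|\Sigma_\Theta|\le\cont$, there are at most $\cont$ formulas, so $|U_i|\le\cont^\cont=2^\cont$ by Lemma~\ref{lem:canonical}(2)--(3).

Finally, suppose that the structure is full and that all singletons of $T_j$ are events. By \eqref{eq:count}, $T_i$ has $2^{|T_j|}$ pairwise separated types. They give as many distinct Dirac measures on $X_j$, each of which equals $\beta_j(t)(\cdot|X_j)$ for some $t$. So $|T_j|\ge2^{|T_j|}$, a contradiction.
\end{proof}

\section{Discussion of the Construction}\label{sec:disc}

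\subsection{On Technical Aspects of the Construction}

The language of expressions is no restriction on Theorem~\ref{th:general}. Suppose that an event of $X_i$ is assigned to every frame, in a way that commutes with preimages under frame morphisms. Apply Lemma~\ref{lem:canonical} to the class of all frames. The event assigned to $\Z$ is some $\ext\varphi$, and by \eqref{eq:pullback} the event assigned to any frame is then $\ext\varphi$ too.

The structure $\U^{\omega_1}$ escapes Cantor's theorem because it has few events. With two agents and two states, there are $2^\cont$ types but only $\cont$ events, hence only $2^\cont$ full CPSs.

As in \citet{G24}, an agent's beliefs concern nature and the other agents. We do not treat conditioning on one's own type, or the axioms that \citet{DHS14} study for it.

\subsection{Relation to Coherent Hierarchies}

One might hope to build $\U^{\omega_1}$ from the bottom up, out of all coherent hierarchies. This works at every finite level and fails at level $\omega$. Unlike the failure found by \citet{HS99}, it occurs even for finite $\Theta$. \citet{L13} finds a related phenomenon for lexicographic beliefs.

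\begin{proposition}
The following hold in $\U^{\omega_1}$.
\begin{enumerate}
\item For $n<\omega$, every full CPS on $(X_i,\E_i^n)$ is the restriction of the belief of a type.
\item Under the assumptions of Theorem~\ref{th:sharp}, there are full CPSs on $(X_i,\E_i^n)$, $n<\omega$, each extending the previous one, that are not all restrictions of the belief of a single type.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix a default $\rho$. We construct measurable functions $q_j^n:(U_j,\F_j^n)\to U_j$ with $(q_j^n)^{-1}F=F$ for all $F\in\F_j^n$, starting from constant functions $q_j^0$. Given $q^n$, each full CPS $\nu$ on $(X_i,\E_i^n)$ extends to the full CPS $q^n_{\pm i}[\nu;\rho_i]$ on $X_i$. By belief-completeness, this proves the claim for $n$. Let $q_i^{n+1}(u)$ be the type whose belief is this extension of the restriction of $\zeta_i(u)$ to $\E_i^n$. This function is $\F_i^{n+1}$-measurable, because $\zeta_i^{-1}$ is measurable. It also leaves the generators of $\F_i^{n+1}$ unchanged, as required.

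(2) By \eqref{eq:approx} with $\alpha_n=n$, there are $z,z_n\in X_i$ such that $z$ and $z_n$ are separated by $\E_i^{n+2}$ but not by $\E_i^{n+1}$. Put $\nu_n:=\lex(\delta_z,\delta_{z_n},\dots,\delta_{z_0};\rho_i)$. An event in $\E_i^n$ that omits $z$ omits $z_{n+1}$, so $\nu_{n+1}$ and $\nu_n$ agree on $\E_i^n$. Choose $C_n\in\E_i^{n+2}$ containing $z_n$ but not $z$. It contains no $z_m$ with $m>n$, so $\nu_{n+3}(C_n|C_n\cup C_{n+1})=0$. If a full CPS $\nu$ agreed with each $\nu_n$ on $\E_i^n$, then \eqref{eq:chain} would give $\nu(C_n|\bigcup_mC_m)=0$ for all $n$. This contradicts $\sigma$-additivity.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Signals about Beliefs}

\citet[Section~5.6]{BT19} and \citet[Section~6.1]{G24} consider agents who observe something about their co-players' beliefs. Theorem~\ref{th:general} lets us use such observations directly as conditioning events, and for initial beliefs consistency is automatic.

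To see this, let $\Z$ be the universal structure for the single hypothesis $\Theta$, which is that of \citet{HS98}. For each $i$, take any family of nonempty events of $\Theta\times Z_{-i}$. By Lemma~\ref{lem:canonical}(2), each of them is the extension of a formula whose only premise is $\Theta$. By Lemma~\ref{lem:key}, these formulas are possible. Together with $\Theta$ they form a grounded system, which $\mathscr R$ supports. Hence there is a universal structure for conditioning on any nonempty events about nature and the hierarchies of initial beliefs. It is standard Borel if $\Theta$ is standard Borel and there are countably many agents and events.

\subsection{Circular Signals}

A signal may also depend on beliefs held after other signals. Take two agents and $\Theta=\{0,1\}$. Suppose that each agent blushes exactly when, on seeing the other blush, she would assign probability at least $1/2$ to $\theta=1$. This is the system with labels $o,s,n$ and
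\[
m_i(o):=\Theta,\qquad m_i(s):=b^{1/2}_{j,s}\{1\},\qquad m_i(n):=\neg m_i(s).
\]
It is circular, but consistent. Let $T_i:=\{0,1\}$, and give type $k$ the beliefs $\delta_{(k,1)}$ at $s$, $\delta_{(k,0)}$ at $n$, and their average at $o$. Then $\ext s=\Theta\times\{1\}$, and these beliefs are admissible. By Theorem~\ref{th:general}, this small model is enough to guarantee a standard Borel universal structure.

\appendix
\section*{Appendices}

\section{Measure-Theoretic Results}

\begin{proof}[Proof of Lemma~\ref{lem:cps}]
Only \eqref{eq:chain} needs checking. Let $D\subseteq C$ be conditioning events.

(1) If $\min C\in D$, then $\min D=\min C$ and \eqref{eq:chain} holds. Otherwise both sides vanish.

(2) If all $\mu_\xi$ vanish on $C$, they vanish on $D$, and \eqref{eq:chain} is inherited from $\rho$. Otherwise let $\xi$ be the first index with $\mu_\xi(C)>0$. If $\mu_\xi(D)>0$, then $\xi$ is also the first index for $D$, and \eqref{eq:chain} is Bayes' rule. If $\mu_\xi(D)=0$, both sides vanish.

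(3) If $f^{-1}D\ne\emptyset$, then \eqref{eq:chain} is inherited from $\nu$. If $f^{-1}C=\emptyset$, it is inherited from $\rho$. In the remaining case both sides vanish. For fixed $E$ and $C$, the value $f[\nu;\rho](E|C)$ is an evaluation of $\nu$ or a constant, so it is measurable in $\nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extension}]
Fix $\rho\in\Df(X)$. If $\D$ is empty, let $e$ be constant. Otherwise close $\D$ under finite unions, which preserves the assumption, and list it as $D_0,D_1,\dots$, with repetitions allowed.

\emph{Definition.} Given $\nu$, define by transfinite recursion
\[
\D_\xi:=\{D\in\D:\mu_\eta(D)=0\text{ for all }\eta<\xi\},\qquad\mu_\xi:=\nu\Big(\cdot\,\Big|\bigcup\D_\xi\Big),
\]
for as long as $\D_\xi\neq\emptyset$. By $\sigma$-additivity, $\mu_\xi$ is positive on some member of $\D_\xi$. So the families $\D_\xi$ decrease strictly and eventually become empty. Let $r(D)$ be the first $\xi$ with $\mu_\xi(D)>0$. Then $\D_\xi=\{D:r(D)\ge\xi\}$, and every index $\xi$ is a value of $r$. Since $D\subseteq\bigcup\D_{r(D)}$, \eqref{eq:chain} gives
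\begin{equation}\label{eq:rank}
\nu(E|D)=\mu_{r(D)}(E\cap D)/\mu_{r(D)}(D)\qquad\text{for all }D\in\D.
\end{equation}
Hence $e(\nu):=\lex((\mu_\xi)_\xi;\rho)$ agrees with $\nu$ given each $D\in\D$.

\emph{Measurability.} We have $r(D\cup D')=\min\{r(D),r(D')\}$. By \eqref{eq:rank}, $r(D)\le r(D')$ holds exactly when $\nu(D|D\cup D')>0$, which is a measurable condition on $\nu$. Put
\[
V_{n,k}:=D_n\cup\bigcup\{D_m:m\le k,\ r(D_m)\ge r(D_n)\}\in\D .
\]
As a function of $\nu$, this set takes finitely many values, each on a measurable set. So $\nu(E|V_{n,k})$ is measurable in $\nu$. Moreover, $r(V_{n,k})=r(D_n)$, and $V_{n,k}$ increases with $k$ to $\bigcup\D_{r(D_n)}$. By \eqref{eq:rank},
\[
\mu_{r(D_n)}(E)=\lim_k\nu(E|V_{n,k}),
\]
which is therefore measurable in $\nu$.

Fix $E$ and $C$. Let $M_n$ be the set of $\nu$ such that $\mu_{r(D_n)}(C)>0$ and $\mu_{r(D_m)}(C)=0$ for all $m$ with $r(D_m)<r(D_n)$. It is measurable. On $M_n$ we have $e(\nu)(E|C)=\mu_{r(D_n)}(E\cap C)/\mu_{r(D_n)}(C)$, and outside $\bigcup_nM_n$ we have $e(\nu)(E|C)=\rho(E|C)$. So $e$ is measurable.
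\end{proof}

\section{Proofs of Section~\ref{sec:univ}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:canonical}]
Let $L_i$ be the set of $i$-expressions. The \emph{description} of a type $t\in T_i$ of a frame is
\[
h_i(t):=\big(\beta_{i,c}(t)(\ext\varphi)\big)_{(c,\varphi)}\in[0,1]^{K_i\times L_i}.
\]
The function $h_i$ is measurable. By \eqref{eq:pullback}, frame morphisms preserve descriptions. Let $Z_i$ be the set of descriptions of types of $i$ in members of $\mathfrak F$, with the $\sigma$-algebra generated by the coordinates.

Define $|\varphi|\subseteq\Theta\times Z_{-i}$ by the same recursion as $\ext\varphi$, except that
\[
|b^p_{j,c}\varphi|:=\{(\theta,z_{-i}):z_j(c,\varphi)\ge p\}.
\]
These sets are events, form a $\sigma$-algebra, and include generators of the product $\sigma$-algebra. So they are all the events. By induction, $h_{\pm i}^{-1}|\varphi|=\ext\varphi$ in every member of $\mathfrak F$.

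For $z=h_i(t)\in Z_i$, with $t$ taken from a member of $\mathfrak F$, put $\zeta_{i,c}(z):=\widehat{h_{\pm i}}\beta_{i,c}(t)$. Then
\[
\zeta_{i,c}(z)(|\varphi|)=z(c,\varphi).
\]
So $\zeta_{i,c}(z)$ depends only on $z$, and does so measurably. This defines the frame $\Z$ and makes $h$ a frame morphism. The same equation gives (3), and shows by induction that $\ext\varphi=|\varphi|$ in $\Z$, which gives (2). It follows that each $z\in Z_i$ is its own description. Hence a frame morphism into $\Z$ must send every type to its description, which completes (1).

For (4), Dynkin's $\pi$--$\lambda$ lemma extends the assumed measurability to all $E\in\Sigma_\Theta\otimes\mathcal A_{-i}$. By induction, the extension of every $i$-expression then lies in $\Sigma_\Theta\otimes\mathcal A_{-i}$. So all coordinates of $Z_i$ are $\mathcal A_i$-measurable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:admissible}]
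By \eqref{eq:pullback}, $\widehat{f_{\pm i}}\mu_c(\ext c')=\mu_c(\ext c)=1$. If $\ext d'\subseteq\ext c'$, then taking preimages gives $\ext d\subseteq\ext c$. So \eqref{eq:admissible} holds for the event $f_{\pm i}^{-1}E$, and this is \eqref{eq:admissible} for the image measures and $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}(5)]
We use the following standard facts \citep[Sections~12 and~17]{K95}. Standard Borel spaces are closed under countable products, measurable subsets, and $\Delta$. Moreover, by Kolmogorov's theorem, probability measures on a projective sequence of standard Borel spaces, each the image of the next, are the marginals of a unique probability measure on the projective limit.

\emph{A standard Borel frame.} We follow the classical hierarchical construction \citep[cf.][]{BS99}. Let $H_i^0$ be a singleton and $H_i^{n+1}:=\Delta(\Theta\times H^n_{-i})^{K_i}$. Let $\pi_i^0:H_i^1\to H_i^0$ be constant, and let $\pi_i^{n+1}:H_i^{n+2}\to H_i^{n+1}$ take images under $\pi^n_{\pm i}$ in each coordinate. The projective limit $Y_i$ is standard Borel. For $y\in Y_i$ and $c\in K_i$, Kolmogorov's theorem gives a measure $\eta_{i,c}(y)\in\Delta(\Theta\times Y_{-i})$ with the marginals listed in $y$. It is measurable in $y$ by Dynkin's lemma.

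Let $g_i^0:Z_i\to H_i^0$ be constant and $g_i^{n+1}(z):=(\widehat{g^n_{\pm i}}\zeta_{i,c}(z))_{c\in K_i}$. By induction $\pi_i^n\circ g_i^{n+1}=g_i^n$, so these functions define $g_i:Z_i\to Y_i$. The uniqueness in Kolmogorov's theorem makes $g$ a frame morphism.

\emph{A standard Borel $\K$-structure.} Let $R_i$ be the countable set of pairs $(d,c)$ such that $\ext d\subseteq\ext c$ holds \emph{in $\Z$}. Let $V_i^0$ consist of those $y\in Y_i$ whose beliefs satisfy $\eta_{i,c}(y)(\ext c)=1$ for all $c$, and \eqref{eq:admissible} for all $(d,c)\in R_i$. This set is measurable, since \eqref{eq:admissible} need only be checked on a countable generating algebra. Put
\[
V_i^{n+1}:=\{y\in V_i^n:\eta_{i,c}(y)(\Theta\times V^n_{-i})=1\text{ for all }c\},\qquad V_i:=\bigcap_nV_i^n .
\]
These sets are measurable. We have $g_i(Z_i)\subseteq V_i^0$ by \eqref{eq:pullback}, and hence $g_i(Z_i)\subseteq V_i$ by induction. The beliefs of types in $V_i$ are carried by $\Theta\times V_{-i}$. So restriction gives a frame $\mathscr V$, and both its inclusion and $g:\Z\to\mathscr V$ are frame morphisms. If $\ext d\subseteq\ext c$ in $\mathscr V$, then $(d,c)\in R_i$ by \eqref{eq:pullback}. Therefore $\mathscr V$ is a $\K$-structure.

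\emph{Conclusion.} Terminality gives a frame morphism $h:\mathscr V\to\Z$ with $h\circ g=\id$. Hence $g_i$ is a measurable isomorphism from $Z_i$ onto the measurable set $\{y\in V_i:g_i(h_i(y))=y\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:preservation}]
We use induction on $\chi$, where only the case $\chi=b_j^p(\varphi|\psi)$ needs an argument. The claim holds for $\varphi$ and $\psi$. The event $\ext\psi'$ has the nonempty preimage $\ext\psi$, and its order is at most $\dep\psi<\lambda$. So it is a conditioning event of $\T'$, and $\chi$ is defined there. Now apply \eqref{eq:morphism} to $\ext\varphi'$ and $\ext\psi'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
A subset of $W_i$ is an event if its trace on each $T_i^k$ is one. Let $\iota^k$ be the inclusions. Let $\C_i$ consist of the nonempty events of $\Theta\times W_{-i}$ whose preimage under each $\iota^k_{\pm i}$ lies in $\C_i^k\cup\{\emptyset\}$. For $t\in T_i^k$, put
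\[
\beta_i(t):=\iota^k_{\pm i}[\beta_i^k(t);\rho_i].
\]
By Lemma~\ref{lem:cps}(3), this defines a type structure $\W$. By construction, each $\iota^k$ is a type morphism following $\rho$, and $\W$ is full if all $\T^k$ are.

We show by induction on $\alpha$ that preimages under $\iota^k$ carry the $\sigma$-algebras $\F_i^\alpha$ of $\W$, and hence also $\E_i^\alpha$, into those of $\T^k$. Let $\beta_i(\cdot)(E|C)$ be a generator of $\F_i^\alpha$ in $\W$. If $\iota^k$ misses $C$, it is constant on $T_i^k$. Otherwise its restriction to $T_i^k$ is given by \eqref{eq:morphism}, and is a generator of $\F_i^\alpha$ in $\T^k$ by the inductive hypothesis. Consequently, if all $\T^k$ are $\lambda$-full, every nonempty event of order less than $\lambda$ in $\W$ belongs to $\C_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For each $j$, let $e_j$ be given by Lemma~\ref{lem:extension} for the countable family of extensions of $j$-premises of $\chi$. The functions $e_j\circ\beta_j$ define a full type structure on the same spaces. Beliefs given the premises of $\chi$ are unchanged. By induction, every formula occurring in $\chi$ is defined in the new structure and has the same extension as before. In particular, $\chi$ is defined and nonempty there.
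\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grounded}]
(1) We use induction on formulas. Suppose that $b_j^p(\varphi|\psi)$ is an expression. Then $\varphi$ and $\psi$ are expressions, so the claim holds for them. Since $\psi\in K_j$ and $m_j(\psi)=\psi$, we have $\ext\psi\in\C_j$ and $\beta_j(t)(\cdot|\ext\psi)=\beta_{j,\psi}(t)$. So the formula is defined and its two extensions agree. The other cases are immediate.

(2) If $\T$ supports $\K$, define a frame by $\beta_{i,\psi}(t):=\beta_i(t)(\cdot|\ext\psi)$. The same induction shows that every expression has the same extension in this frame as in $\T$. By \eqref{eq:chain}, the frame is a $\K$-structure. So $\K$ is consistent, and there is a frame morphism $h$ into the universal $\K$-structure. Each conditioning event of the latter is the extension of some $\psi\in K_i$. By \eqref{eq:pullback}, its preimage is $\ext\psi\in\C_i$, and \eqref{eq:morphism} is the frame morphism condition for the label $\psi$. So $h$ is a dense type morphism.
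\end{proof}

\begin{thebibliography}{99}

\bibitem[Battigalli \& Generoso(2025)]{BG25}
\textsc{Battigalli, P., Generoso, N.} (2025). Games with Noisy Signals About Emotions. IGIER Working Paper 719.

\bibitem[Battigalli \& Siniscalchi(1999)]{BS99}
\textsc{Battigalli, P., Siniscalchi, M.} (1999). Hierarchies of Conditional Beliefs and Interactive Epistemology in Dynamic Games. \emph{Journal of Economic Theory}, \textbf{88}, 188--230.

\bibitem[Battigalli \& Tebaldi(2019)]{BT19}
\textsc{Battigalli, P., Tebaldi, P.} (2019). Interactive Epistemology in Simple Dynamic Games with a Continuum of Strategies. \emph{Economic Theory}, \textbf{68}, 737--763.

\bibitem[Brandenburger(2003)]{B03}
\textsc{Brandenburger, A.} (2003). On the Existence of a `Complete' Possibility Structure. In \emph{Cognitive Processes and Economic Behavior}. Routledge, 30--34.

\bibitem[De~Vito(2023)]{DV23}
\textsc{De Vito, N.} (2023). Complete Conditional Type Structures. arXiv:2305.08940.

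\bibitem[Di~Tillio et~al.(2014)]{DHS14}
\textsc{Di Tillio, A., Halpern, J.Y., Samet, D.} (2014). Conditional Belief Types. \emph{Games and Economic Behavior}, \textbf{87}, 253--268.

\bibitem[Fukuda(2024)]{F24}
\textsc{Fukuda, S.} (2024). The Existence of Universal Qualitative Belief Spaces. \emph{Journal of Economic Theory}.

\bibitem[Guarino(2017)]{G17}
\textsc{Guarino, P.} (2017). The Topology-Free Construction of the Universal Type Structure for Conditional Probability Systems. \emph{Electronic Proceedings in Theoretical Computer Science}, \textbf{251}, 285--305.

\bibitem[Guarino(2024)]{G24}
\textsc{Guarino, P.} (2024). Topology-Free Type Structures with Conditioning Events. \emph{Economic Theory}, doi:10.1007/s00199-024-01621-5.

\bibitem[Heifetz \& Samet(1998a)]{HS98}
\textsc{Heifetz, A., Samet, D.} (1998a). Topology-Free Typology of Beliefs. \emph{Journal of Economic Theory}, \textbf{82}, 324--341.

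\bibitem[Heifetz \& Samet(1998b)]{HS98b}
\textsc{Heifetz, A., Samet, D.} (1998b). Knowledge Spaces with Arbitrarily High Rank. \emph{Games and Economic Behavior}, \textbf{22}, 260--273.

\bibitem[Heifetz \& Samet(1999)]{HS99}
\textsc{Heifetz, A., Samet, D.} (1999). Coherent Beliefs Are Not Always Types. \emph{Journal of Mathematical Economics}, \textbf{32}, 475--488.

\bibitem[Kechris(1995)]{K95}
\textsc{Kechris, A.S.} (1995). \emph{Classical Descriptive Set Theory}. Springer.

\bibitem[Lee(2013)]{L13}
\textsc{Lee, B.S.} (2013). Conditional Beliefs and Higher-Order Preferences. MPRA Paper 49738.

\bibitem[Meier(2006)]{M06}
\textsc{Meier, M.} (2006). Finitely Additive Beliefs and Universal Type Spaces. \emph{Annals of Probability}, \textbf{34}, 386--422.

\bibitem[Meier(2008)]{M08}
\textsc{Meier, M.} (2008). Universal Knowledge--Belief Structures. \emph{Games and Economic Behavior}, \textbf{62}, 53--66.

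\bibitem[Meier(2012)]{M12}
\textsc{Meier, M.} (2012). An Infinitary Probability Logic for Type Spaces. \emph{Israel Journal of Mathematics}, \textbf{192}, 1--58.

\bibitem[Moss \& Viglizzo(2006)]{MV06}
\textsc{Moss, L.S., Viglizzo, I.D.} (2006). Final Coalgebras for Functors on Measurable Spaces. \emph{Information and Computation}, \textbf{204}, 610--636.

\bibitem[R\'enyi(1955)]{R55}
\textsc{R\'enyi, A.} (1955). On a New Axiomatic Theory of Probability. \emph{Acta Mathematica Academiae Scientiarum Hungaricae}, \textbf{6}, 285--335.

\bibitem[R\'enyi(1956)]{R56}
\textsc{R\'enyi, A.} (1956). On Conditional Probability Spaces Generated by a Dimensionally Ordered Set of Measures. \emph{Theory of Probability and Its Applications}, \textbf{1}, 55--64.

\bibitem[Spohn(1986)]{S86}
\textsc{Spohn, W.} (1986). The Representation of Popper Measures. \emph{Topoi}, \textbf{5}, 69--74.

\bibitem[van Fraassen(1976)]{vF76}
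\textsc{van Fraassen, B.C.} (1976). Representation of Conditional Probabilities. \emph{Journal of Philosophical Logic}, \textbf{5}, 417--430.

\end{thebibliography}

\end{document}
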